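\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ul}{\underline}

\begin{document}
\title[Cluster algebras at roots of unity and 3D integrability]
{Quantum cluster algebras at roots of unity:\\ finite-dimensional solutions of the 3D reflection equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd $N\ge3$ we construct two families of solutions $(R,K)$ of the tetrahedron and 3D reflection equations, of types $B$ and $C$, in which every tensor factor is $\C^N$. The matrices are explicit products of cyclic quantum dilogarithms and depend on two rapidities for each wire. A degeneration of the type $C$ family is the root of unity form of the solution of Inoue, Kuniba and Terashima. The main ingredient is a positive point of a cluster variety, built from Cauchy determinants, whose form is preserved by all Coxeter moves. For generic $q$ the same construction recovers the theorem of those authors and extends it to type $B$.
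\end{abstract}
\maketitle

\section{Introduction}

Zamolodchikov's tetrahedron equation \cite{Z80} and its boundary companion, the three-dimensional (3D) reflection equation of Isaev and Kulish \cite{IsK97}, read
\begin{align}
R_{456}R_{236}R_{135}R_{124}&=R_{124}R_{135}R_{236}R_{456},\label{TE}\\
R_{457}K_{4689}K_{2379}R_{258}R_{178}K_{1356}R_{124}
&=R_{124}K_{1356}R_{178}R_{258}K_{2379}K_{4689}R_{457}.\label{RE}
\end{align}
The subscripts name the tensor factors on which an operator acts. A pair $(R,K)$ is called a solution when both equations hold.

Solutions of \eqref{TE} with finitely many states and continuous spectral parameters have long been known, notably the Zamolodchikov--Bazhanov--Baxter model \cite{Z80,BB92,SMS96}. Much less is known about \eqref{RE}. The solutions obtained from quantum groups \cite{KO12,KO13,Y21a} involve infinite-dimensional Fock spaces, and those of \cite{Y21b} are set-theoretic.

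Following the cluster approach of Sun and Yagi \cite{SY22}, Inoue, Kuniba and Terashima \cite[Theorems 4.6 and 5.4]{IKT} solved both equations in a $q$-Weyl algebra, using the Weyl groups of types $A_3$ and $C_3$. Their $R$ and $K$ contain one and three quantum dilogarithms $\Psi_q$. The strongest extension known to us is due to Inoue and Kuniba \cite{InK25}, who found a $K$ with ten dilogarithms for the $R$ with four dilogarithms of \cite{IKSTY}. They treat type $C$ and leave type $B$ for future work. Both \cite{IKT} and \cite{InK25} require $q$ to be generic, so their Weyl algebras have no finite-dimensional modules. At a root of unity the series $\Psi_q$ is undefined.

In this paper we extend the theorem of \cite{IKT} to all roots of unity of odd order $N\ge3$, to a family with two rapidities per wire, and to type $B$. Give a wire $a$ the rapidities $(x_a,w_a)$, and give its mirror image $\bar a$ the rapidities $(-x_a,-w_a)$. In \eqref{R} and \eqref{K} we define invertible matrices
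\[
R(a,b,c)\in\mathrm{End}\bigl((\C^N)^{\otimes3}\bigr),\qquad K(a,b)\in\mathrm{End}\bigl((\C^N)^{\otimes4}\bigr).
\]
There are two matrices $K$ for the same $R$, labelled by $(r,s)=(2,1)$ (type $C$) and $(r,s)=(1,2)$ (type $B$). The main results, Theorems \ref{thm:TE} and \ref{thm:RE}, state that \eqref{TE} and \eqref{RE} hold exactly, with the same matrices on the two sides. In a limit $w\to0$ the matrices become (see \S\ref{ss:cyc} and \S\ref{ss:RK} for the notation)
\begin{align}
R^0&=D_q\Bigl(\frac{x_a-x_b}{x_b-x_c}\Bigm|p_1+u_1+p_3-u_3-p_2\Bigr)P,\label{R0}\\
K^0&=D_Q\Bigl(\frac{x_a}{x_b}\Bigm|X_2\Bigr)\,
D_q\Bigl(\frac{x_a^s}{x_b^s}-1\Bigm|X_1\Bigr)\,
D_Q\Bigl(\frac{x_b}{x_a}\Bigm|X_2\Bigr)^{-1}P^K,\label{K0}
\end{align}
where $Q=q^{r/s}$, $X_1=p_1+u_1+p_3-u_3-sp_2$ and $X_2=p_2+u_2+p_4-u_4-rp_3$. In type $C$ these are the operators of \cite{IKT} with $\Psi$ replaced by the cyclic dilogarithm $D$. The dependence on the rapidities cannot be removed by conjugation and rescaling (Proposition \ref{prop:ess}). To our knowledge these are the first finite-dimensional solutions of \eqref{RE} with that property. Theorem \ref{thm:gen} is the counterpart for generic $q$; it contains the theorems of \cite{IKT} and adds type $B$. Even $N$ is not treated.

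At a root of unity a mutation splits into a matrix and a classical mutation of the parameters of that matrix \cite{FK94,BR95,FG09a,IY14,I25}. In general this gives only a ``modified'' equation, which holds up to a scalar and has different matrices on its two sides. In the bulk it is known that a rational parametrization with two points per plane turns the modified equation into \eqref{TE}; see von Gehlen, Pakuliak and Sergeev \cite[\S4.2]{GPS03}. We borrow that idea, and we claim no novelty for $R$ alone (Remark \ref{rem:BB}). The new step is Proposition \ref{prop:cauchy}, which gives such a parametrization in the presence of a reflecting wall. Its limit $w\to0$ is akin to the exponential solutions of the Yang--Baxter equation of Fomin and Kirillov \cite{FoK96}. Our quivers are, up to orientation, the symmetric butterfly quivers of \cite{IKSTY,InK25}, which we treat as quivers of double words \cite{FG06}.

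The plan is as follows. In \S2 we set up mutations at roots of unity. In \S3 we construct the Cauchy point and the matrices $R$ and $K$. The two equations are proved in \S4 and \S5. In \S6 we compute the matrix elements of $R$ and study the dependence on the rapidities. Generic $q$ is treated in \S7.

\section{Basic facts on quantum cluster algebras at roots of unity}

Until the end of \S6, $N\ge3$ is odd and $q$ is a primitive $N$th root of unity. Powers $q^a$ with $a\in\Z[\frac12]$ are defined through $\Z[\frac12]\to\Z_N=\Z/N\Z$. Roots of positive numbers are taken positive.

\subsection{Mutation and periodicity}
We use the conventions of \cite[\S2]{IKT}. Let $B=(b_{ij})_{i,j\in\mathcal I}$ be an exchange matrix with weights $d_i\in\{\frac12,1,2\}$, so that $\hat b_{ij}=b_{ij}d_j$ is skew-symmetric. The entry $b_{ij}$ is an integer unless $i$ and $j$ are both frozen, when it may be a half-integer. Put $q_i=q^{d_i}$ and $[b]_+=\max(b,0)$. For unfrozen $k$ and $\ve=\pm$, set
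\begin{equation}\label{basis}
e_k'=-e_k,\qquad e_i'=e_i+[\ve b_{ik}]_+e_k\quad(i\ne k)
\end{equation}
in $\Z^{\mathcal I}$. The mutated matrix $B'$ is given by $\hat b'_{ij}=\hat b(e_i',e_j')$, for either sign.

The quantum torus $T(B)$ has generators $Y_i^{\pm1}$ with $Y_iY_j=q^{2\hat b_{ij}}Y_jY_i$. The quantum mutation is the isomorphism of skew fields with $\mu_k^*Y_k'=Y_k^{-1}$ and
\begin{equation}\label{qmut}
\mu_k^*Y_i'=Y_i\prod_{j=1}^{|b_{ik}|}\bigl(1+q_k^{2j-1}Y_k^{-\mathrm{sgn}\,b_{ik}}\bigr)^{-\mathrm{sgn}\,b_{ik}}\qquad(i\neq k).
\end{equation}
The classical mutation is
\begin{equation}\label{cmut}
y_k'=y_k^{-1},\qquad y_i'=y_i\,y_k^{[b_{ik}]_+}(1+y_k)^{-b_{ik}}.
\end{equation}
Mutation sequences may include relabellings of the vertices. We use two known facts.

\begin{itemize}
\item[(F1)] If two mutation sequences from $B$ to $B'$ induce the same classical transformation, then they induce the same quantum transformation when $q$ is an indeterminate. Indeed they agree tropically, so \cite[Theorem 2.6]{IKT} applies. That theorem combines results of \cite{FG09b,KN11,N21}.
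\item[(F2)] Let $\tau_i>0$, and mutate by the exchange relation
$\tau_k\tau_k'=\prod_j\tau_j^{[b_{kj}]_+}+\prod_j\tau_j^{[-b_{kj}]_+}$.
Then the numbers $y_i=\prod_j\tau_j^{b_{ij}}$, for unfrozen $i$, mutate by \eqref{cmut} \cite[Proposition 3.9]{FZ07}.
\end{itemize}

\subsection{Cyclic quantum dilogarithm}\label{ss:cyc}
For $y>0$ define a function of $\zeta$, $\zeta^N=1$, by
\begin{equation}\label{D}
D_q(y;1)=1,\qquad D_q(y;q^2\zeta)=\frac{1+qy^{1/N}\zeta}{(1+y)^{1/N}}\,D_q(y;\zeta).
\end{equation}
It is well defined and nowhere zero, because $\prod_\zeta(1+qy^{1/N}\zeta)=1+y$. Put $\gamma_q(q^{2n})=q^{n^2}$. Comparing the recursions gives
\begin{equation}\label{Dprop}
\lim_{y\to0}D_q(y;\zeta)=1,\qquad\lim_{y\to\infty}D_q(y;\zeta)=\gamma_q(\zeta),\qquad
D_q(y;\zeta)D_q(y^{-1};\zeta^{-1})=\gamma_q(\zeta).
\end{equation}

\subsection{Finite mutations}
Let $\mathcal A(B)$ be the algebra with basis $Z^\alpha$ $(\alpha\in\Z_N^{\mathcal I})$ and product $Z^\alpha Z^\beta=q^{\hat b(\alpha,\beta)}Z^{\alpha+\beta}$. Write $Z_i=Z^{e_i}$. The change of basis \eqref{basis} gives an isomorphism $t_{k,\ve}:\mathcal A(B')\to\mathcal A(B)$. For $y\in\mathbb R_{>0}^{\mathcal I}$ define the \emph{finite mutation}
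\begin{equation}\label{fmut}
\bar\mu_k=\Ad\bigl(D_{q_k}(y_k^\ve;Z_k^\ve)^\ve\bigr)\circ t_{k,\ve}:\mathcal A(B')\to\mathcal A(B).
\end{equation}
Along a mutation sequence, $y$ is updated by \eqref{cmut}.

The elements $Y_i^N$ are central in $T(B)$. Let $T(B)_y$ be obtained by inverting the polynomials in the $Y_i^N$ that do not vanish at $Y_i^N=y_i$. There is a surjective homomorphism
\[
\ev_y:T(B)_y\to\mathcal A(B),\qquad Y_i\mapsto y_i^{1/N}Z_i .
\]

\begin{lem}\label{lem:ev}
The map $\bar\mu_k$ does not depend on $\ve$. Moreover $\mu_k^*$ maps $T(B')_{y'}$ into $T(B)_y$, and $\ev_y\circ\mu_k^*=\bar\mu_k\circ\ev_{y'}$.
\end{lem}

\begin{proof}
For $\alpha$ with $\hat b(\alpha,e_k)=bd_k$ and any function $f$ we have $f(Z_k)Z^\alpha=Z^\alpha f(q_k^{-2b}Z_k)$. In particular
\begin{equation}\label{gauss}
\Ad\bigl(\gamma_{q_k}(Z_k)\bigr)Z^\alpha=q_k^{b^2}Z^\alpha Z_k^{-b}=Z^{\alpha-be_k}.
\end{equation}
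Hence $\Ad(\gamma_{q_k}(Z_k))\,t_{k,+}=t_{k,-}$, and \eqref{Dprop} gives the first claim.

Each factor in \eqref{qmut} divides $1+Y_k^{\pm N}$, so it is a unit of $T(B)_y$. In the $N$th power of \eqref{qmut} there are $N|b_{ik}|$ factors with consecutive odd powers of $q_k$. Thus $\mu_k^*$ acts on the $N$th powers of the generators by \eqref{cmut}, which gives the second claim.

It suffices to check the last identity on the $Y_i'$, and the case $i=k$ is clear. Let $b=b_{ik}$ and $U=y_k^{1/N}Z_k$, and take $\ve=+$. For $b\le0$,
\[
\bar\mu_kZ_i'=(1+y_k)^{b/N}Z_i\prod_{j=1}^{-b}(1+q_k^{2j-1}U).
\]
For $b>0$,
\[
\bar\mu_kZ_i'=(1+y_k)^{b/N}q_k^{-b^2}Z_iZ_k^b\prod_{j=1}^b(1+q_k^{1-2j}U)^{-1}
=\Bigl(\frac{1+y_k}{y_k}\Bigr)^{b/N}Z_i\prod_{j=1}^b(1+q_k^{2j-1}U^{-1})^{-1}.
\]
After multiplication by $(y_i')^{1/N}$, each is the image of \eqref{qmut} under $\ev_y$.
\end{proof}

The next statement is a form of the cyclic dilogarithm identities of Ip and Yamazaki \cite{IY14}. We include a proof that covers weights and frozen vertices.

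\begin{prop}\label{prop:per}
Suppose two mutation sequences from $B$ to $B'$ induce the same classical transformation. Then, for every positive initial point $y$, their composite finite mutations $\mathcal A(B')\to\mathcal A(B)$ coincide.
\end{prop}

\begin{proof}
Replace $q^{1/2}$ by an indeterminate $\mathsf v$. By (F1) the two composites of the maps $\mu_k^*$ agree. The specialized torus $T(B)$ is a domain, so the order of vanishing at $\mathsf v=q^{1/2}$ is a valuation on the generic torus. It extends to the skew field of fractions, with residue skew field $\mathrm{Frac}\,T(B)$. Each generic $\mu_k^*$ sends the torus into the valuation ring, and its reduction is the injective map \eqref{qmut}. Hence it preserves the valuation, and the equality of composites passes to the residue skew fields. Now apply Lemma \ref{lem:ev} at every step, and use the surjectivity of $\ev$ at the final seed.
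\end{proof}

\section{Double wiring diagrams and their quivers}

\subsection{Quivers and moves}\label{ss:moves}
We treat three Cartan matrices together:
\[
(a_{ij})=\begin{pmatrix}2&-1&0\\-1&2&-r\\0&-s&2\end{pmatrix},\qquad(d_1,d_2,d_3)=(1,1,r/s),
\]
with $(r,s)=(1,1),(1,2),(2,1)$ for $A_3,B_3,C_3$. A \emph{double word} is a word in the letters $i^+,i^-$ $(i=1,2,3)$ whose positive and negative subwords are both reduced. Draw three horizontal lines, called levels, and mark the letters from left to right, each $i^\pm$ on level $i$. The resulting intervals are the \emph{faces}. They are the vertices of the quiver. A face of level $i$ has weight $d_i$, and the unbounded faces are frozen.

Let a letter $i^\ve$ separate the faces $f_L,f_R$, and let $g_j$ be the face of level $j\ne i$ that passes over or under it. The letter contributes
\begin{equation}\label{amal}
\hat b(f_L,f_R)=\ve d_i,\qquad\hat b(f_R,g_j)=\hat b(g_j,f_L)=-\tfrac12\ve d_ia_{ij}
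\end{equation}
to the skew form, and $\hat b$ is the sum over all letters. Interchanging adjacent letters of different levels $i,j$ does not change the quiver if their signs are opposite or $a_{ij}=0$. We call this a trivial move. The other moves are the following mutations.

\smallskip
\noindent\emph{Mixed move} $i^+i^-\leftrightarrow i^-i^+$. Mutate the face $f$ between the two letters. In $i^+i^-$, the row $b_{f,\bullet}$ has the entry $-1$ at the two neighbours on level $i$, and $-a_{ji}$ at $g_j$.

\smallskip
\noindent\emph{Cubic move} $i^+j^+i^+\to j^+i^+j^+$, where $a_{ij}a_{ji}=1$. Mutate the inner face, which passes to level $j$. Its row has $+1$ at the right outer face of level $i$ and at the left outer face of level $j$. It has $-1$ at the other two outer faces.

\smallskip
\noindent\emph{Quartic move} $2^+3^+2^+3^+\to3^+2^+3^+2^+$, where $rs=2$. From left to right, call the faces $f_1,f_2,f_3$ on level $3$ and $f_4,f_5,f_6$ on level $2$. Mutate $f_2,f_5,f_2$ in turn. At the time of each mutation, the row and column of the mutated face are
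\begin{equation}\label{rows}
\begin{array}{c|c|c}
k&b_{k,\bullet}&b_{\bullet,k}\\\hline
f_2&(-1,0,1,0,r,-r)&(1,0,-1,0,-s,s)\\
f_5&(0,s,0,-1,0,-1)&(0,-r,0,1,0,1)\\
f_2&(1,0,-1,-r,r,0)&(-1,0,1,s,-s,0).
\end{array}
\end{equation}

All entries not listed vanish. Cubic and quartic moves of negative letters use the same mutations, with rows and columns negated.

Up to conventions, these are the seeds and cluster transformations of Fock and Goncharov \cite[\S1.2.5, \S1.2.6, \S3]{FG06}. They prove that each move produces the seed of the new word and commutes with an evaluation map to the adjoint group. For reduced words that map is generically injective. (The sequences $f_2,f_5,f_2$ and $f_5,f_2,f_5$ give the same transformation, by the hexagon relation \cite[\S2.1]{FG06}.) Therefore:

\begin{itemize}
\item[(F3)] Any two sequences of moves between the same two double words induce the same classical transformation.
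\end{itemize}

\subsection{The Cauchy point}
In type $A_3$ the wires are $1,2,3,4$, with real rapidities
\begin{equation}\label{domA}
1>x_1>x_2>x_3>x_4>-1,\qquad1>w_1>w_2>w_3>w_4>-1.
\end{equation}
In types $B_3$ and $C_3$ the wires are $1,2,3,\bar3,\bar2,\bar1$, with
\begin{equation}\label{domC}
1>x_1>x_2>x_3>0,\qquad1>w_1>w_2>w_3>0,\qquad(x_{\bar a},w_{\bar a})=(-x_a,-w_a).
\end{equation}
Put $x_{ab}=x_a-x_b$, $w_{ab}=w_a-w_b$ and $[ab]=1+x_aw_b$.

The initial arrangement of wires is $(1,2,3,4)$ in type $A_3$ and $(1,2,3)$ otherwise. A letter of level $i$ exchanges the entries in positions $i$ and $i+1$. The exception is level $3$ in types $B_3,C_3$, where a letter is a \emph{reflection} and replaces the third entry $a$ by $\bar a$. In a reduced word, a letter of level $i$ always replaces the wire in position $i$ by one with smaller rapidities.

Let the positive and the negative letters act on two separate arrangements. A face of level $i$ then determines the sets $I,J$ of the first $i$ wires of these two arrangements. Consider the normalized Cauchy determinant
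\[
\Delta(I,J)=\prod_{a\in I}\rho_a\prod_{c\in J}\sigma_c\;
\frac{\prod_{\{a,b\}\subset I}|x_{ab}|\prod_{\{c,d\}\subset J}|w_{cd}|}{\prod_{a\in I,\,c\in J}[ac]}.
\]
In type $A_3$, take $\sigma_c=1$ and take a common value $\rho_a>0$ such that $\Delta=1$ for $I=J=\{1,2,3,4\}$. In types $B_3,C_3$ take
\begin{equation}\label{rho}
\rho_a=\rho_{\bar a}=\Biggl(\frac{\prod_{c=1}^3(1-x_a^2w_c^2)}{2x_a^s\prod_{b\in\{1,2,3\}\setminus\{a\}}|x_a^2-x_b^2|}\Biggr)^{1/2}\qquad(a=1,2,3),
\end{equation}
and define $\sigma_c$ by exchanging $x$ and $w$. For a face $f$ put $\tau_f=\Delta(I,J)$ on levels $1,2$ and $\tau_f=\Delta(I,J)^{1/s}$ on level $3$.

A positive point $y$ is a \emph{Cauchy point} if $y_f=\prod_g\tau_g^{b_{fg}}$ for every unfrozen $f$. Its frozen coordinates are arbitrary. Set
\begin{gather*}
M(a,b;c,d)=\frac{x_{ab}w_{cd}}{[ad][bc]},\qquad M'(a,c)=\Bigl(\frac{1+x_aw_c}{1-x_aw_c}\Bigr)^r-1,\\
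\theta(\alpha,\beta,t)=\frac\alpha\beta\Bigl(\frac{1+\beta t}{1-\alpha t}\Bigr)^r,\qquad
\theta'(\alpha,\beta,t)=\frac{\alpha^s(1-\beta^2t^2)}{\beta^s(1-\alpha^2t^2)}-1.
\end{gather*}

\begin{prop}\label{prop:cauchy}
Every move sends Cauchy points to Cauchy points. The coordinates of the mutated faces, at the time of mutation, are as follows.
\begin{enumerate}
\item Consider $i^+i^-\to i^-i^+$, where in position $i$ the positive letter replaces $a$ by $b$ and the negative letter replaces $c$ by $d$. The coordinate is $M'(a,c)$ if the letters are reflections, and $M(a,b;c,d)$ otherwise.
\item For a positive cubic move $(i,i+1,i)\to(i+1,i,i+1)$ on consecutive wires $a,b,c$, the coordinate is
\[
\frac{x_{ab}(1+x_ct)}{x_{bc}(1+x_at)}.
\]
Here $t=w_e$, and $e$ is the wire in position $i+1$ of the negative arrangement.
\item For a positive quartic move on wires $a,b$ in positions $2,3$, the three coordinates are $\theta(x_a,x_b,t)$, $\theta'(x_a,x_b,t)$ and $\theta(x_b,x_a,t)^{-1}$. Here $t=w_e$, and $e$ is the third wire of the negative arrangement.
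\end{enumerate}
For negative cubic and quartic moves, exchange the two arrangements, exchange $x$ and $w$, and invert the coordinates.
\end{prop}

\begin{proof}
By (F2) it suffices to verify the exchange relations and to read off $y_f$. Negative moves follow from positive ones by symmetry. We write $Ia$ for $I\cup\{a\}$.

(1) The left, middle and right faces carry $(Ia,Jc)$, $(Ib,Jc)$ and $(Ib,Jd)$. The new middle face carries $(Ia,Jd)$. Write $\tau_L,\tau_f,\tau_R,\tau_f'$ for the four values, and put $\Pi=\prod_{j\ne i}\tau_{g_j}^{-a_{ji}}$. We must show $\tau_f\tau_f'=\tau_L\tau_R+\Pi$, and we have $y_f=\Pi/(\tau_L\tau_R)$.

If the letters are not reflections, then $\Pi=\Delta(I,J)\Delta(Iab,Jcd)$. Cancelling common factors gives
\[
\frac{\Pi}{\tau_L\tau_R}=M(a,b;c,d),\qquad
\frac{\tau_f\tau_f'}{\tau_L\tau_R}=\frac{[ac][bd]}{[ad][bc]}=1+M(a,b;c,d).
\]
For reflections we have $b=\bar a$, $d=\bar c$ and $\Pi=\Delta(I,J)^r$. Put $z=x_aw_c$. By \eqref{rho},
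\[
\frac{\Delta(Ia,Jc)\Delta(I\bar a,J\bar c)}{\Delta(I,J)^2}
=\frac{\rho_a^2\sigma_c^2}{(1+z)^2}\prod_{k\in I}\frac{|x_k^2-x_a^2|}{1-x_k^2w_c^2}\prod_{l\in J}\frac{|w_l^2-w_c^2|}{1-x_a^2w_l^2}
=\frac{(1-z)^2}{4z^s}.
\]
Thus $\tau_L\tau_R=\Pi(1-z)^r/(2^rz)$. In the same way $\tau_f\tau_f'=\Pi(1+z)^r/(2^rz)$. The claim follows because $(1+z)^r-(1-z)^r=2^rz$ for $r=1,2$.

(2) Let $I$ consist of the first $i-1$ wires of the positive arrangement, and $J$ of the first $i$ wires of the negative one. Put $\psi_a=\rho_a\prod_{k\in I}|x_{ka}|/\prod_{l\in Je}[al]$. Then
\begin{equation}\label{psi}
\Delta(Ia,J)=C_1\psi_a(1+x_at),\qquad\Delta(Iab,Je)=C_2\psi_a\psi_b|x_{ab}|,
\end{equation}
where $C_1,C_2$ do not depend on $a,b$. With second arguments suppressed, the exchange relation is
\[
\Delta(Ib)\Delta(Iac)=\Delta(Ic)\Delta(Iab)+\Delta(Ia)\Delta(Ibc).
\]
By \eqref{psi} it reduces to the identity $x_{ac}(1+x_bt)=x_{ab}(1+x_ct)+x_{bc}(1+x_at)$. The coordinate is the ratio of the two terms on the right.

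(3) Use \eqref{psi} with $i=2$. The old values, and the proposed new values at $f_2$ and $f_5$, are
\begin{align*}
\tau_1^s&=C_2\psi_a\psi_bx_{ab},&\tau_4&=C_1\psi_a(1+x_at),\\
\tau_2^s&=C_2\psi_{\bar a}\psi_b(x_a+x_b),&\tau_5&=C_1\psi_b(1+x_bt),\\
\tau_3^s&=C_2\psi_{\bar a}\psi_{\bar b}x_{ab},&\tau_6&=C_1\psi_{\bar a}(1-x_at),\\
(\tau_2')^s&=C_2\psi_a\psi_{\bar b}(x_a+x_b),&\tau_5'&=C_1\psi_{\bar b}(1-x_bt).
\end{align*}
By \eqref{rho} we have $\psi_a\psi_{\bar a}=Gx_b^s$ and $\psi_b\psi_{\bar b}=Gx_a^s$, where $G^{-1}=2x_a^sx_b^s(x_a^2-x_b^2)$. By \eqref{rows} we need a number $\tau_*$ such that
\begin{equation}\label{three}
\tau_2\tau_*=\tau_3\tau_5^r+\tau_1\tau_6^r,\qquad
\tau_5\tau_5'=\tau_*^s+\tau_4\tau_6,\qquad
\tau_*\tau_2'=\tau_1(\tau_5')^r+\tau_3\tau_4^r.
\end{equation}
Put $H=1+(r-1)x_ax_bt^2$ and $\tau_*=\bigl(C_1^2G(x_a^s-x_b^s)\bigr)^{1/s}H$. Note that $(x_a+x_b)(x_a^s-x_b^s)=x_{ab}(x_a+x_b)^s$. Divide the three relations by
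\[
(C_1^2C_2G\psi_{\bar a}\psi_bx_{ab})^{1/s},\qquad C_1^2G,\qquad(C_1^2C_2G\psi_a\psi_{\bar b}x_{ab})^{1/s}.
\]
They become, term by term,
\begin{align*}
(x_a+x_b)H&=x_a(1+x_bt)^r+x_b(1-x_at)^r,\\
x_a^s(1-x_b^2t^2)&=(x_a^s-x_b^s)H^s+x_b^s(1-x_a^2t^2),\\
(x_a+x_b)H&=x_a(1-x_bt)^r+x_b(1+x_at)^r.
\end{align*}
These hold for $(r,s)=(2,1)$ and for $(r,s)=(1,2)$. In each line the coordinate is the first term on the right divided by the second.
\end{proof}

The coordinates in Proposition \ref{prop:cauchy} do not involve the wires that lie outside the move. For this reason the same matrices will appear on both sides of \eqref{TE} and \eqref{RE}.

\subsection{Realization in a $q$-Weyl algebra}\label{ss:weyl}
Let $\mathbf i$ be a reduced word of length $L$ whose letters, called crossings, carry the labels $1,\dots,L$ in some order. Let $i_k$ be the level of the crossing $k$. Attach to it a space $V=\bigoplus_{m\in\Z_N}\C|m\rangle$, with
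\begin{equation}\label{rep}
e^{p_k}|m\rangle=|m-1\rangle,\qquad e^{u_k}|m\rangle=q^{d_{i_k}m}|m\rangle.
\end{equation}
On the lattice $\Lambda$ with basis $\{p_k,u_k\}$, take the skew form with $\langle p_k,u_l\rangle=d_{i_k}\delta_{kl}$ and $\langle p_k,p_l\rangle=\langle u_k,u_l\rangle=0$. Extend \eqref{rep} to all $v\in\Lambda$ by $e^ve^{v'}=q^{\langle v,v'\rangle/2}e^{v+v'}$. The $e^v$ with $v\in\Lambda/N\Lambda$ form a basis of $\mathrm{End}(V^{\otimes L})$.

Form the \emph{doubled word} by replacing each letter $i$ of $\mathbf i$ with $i^-i^+$, and let $B_{\mathbf i}$ be its exchange matrix. A \emph{decoration} of a double word assigns a vector to each letter and to both ends of each level. It gives each face the vector at its right end minus the vector at its left end. Decorate the positive and negative letters of the crossing $k$ by
\[
\xi_k=p_k-u_k+\sum_{l\text{ left of }k}a_{i_li_k}p_l,\qquad\eta_k=\xi_k+2u_k,
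\]
respectively. Decorate the left end of level $j$ by $0$ and its right end by $\sum_la_{i_lj}p_l$. Let $v_f$ be the resulting vector of a face $f$.

\begin{lem}\label{lem:phi}
The assignment $Z_f\mapsto e^{v_f}$ defines a surjective homomorphism $\phi_{\mathbf i}:\mathcal A(B_{\mathbf i})\to\mathrm{End}(V^{\otimes L})$.
\end{lem}

\begin{proof}
Consider a crossing $k$ of level $i$. It contributes $-2u_k$ to the face $f_C$ between its two letters, $p_k+u_k$ to the neighbours $f_L,f_R$ of that face, and $a_{ij}p_k$ to $g_j$. By \eqref{amal}, its two letters together contribute
\begin{gather*}
\hat b(f_C,f_L)=\hat b(f_C,f_R)=d_i,\qquad\hat b(f_C,g_j)=d_ia_{ij},\\
\hat b(f_L,g_j)=\hat b(f_R,g_j)=-\tfrac12d_ia_{ij},
\end{gather*}
and nothing else. These numbers are one half of the pairings of the contributed vectors. Summing over $k$ gives $\langle v_f,v_g\rangle=2\hat b_{fg}$, so $\phi_{\mathbf i}$ is a homomorphism. Partial sums of the $v_f$ give all the $\xi_k$ and $\eta_k$. These generate $\Lambda/N\Lambda$ because $N$ is odd.
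\end{proof}

\subsection{Cluster transformations for $R_{123}$ and $K_{1234}$}\label{ss:RK}
Write $D_q(y\,|\,v)=D_q(y;e^v)$ and $Q=q^{r/s}$. On $V^{\otimes3}$, with weights $(1,1,1)$, put
\begin{gather*}
F=p_1+u_1+p_3+u_3-p_2,\qquad X=F-2u_3,\qquad\bar X=2u_1-F,\\
P|m_1,m_2,m_3\rangle=|m_1+m_2-m_3,m_3,m_2\rangle.
\end{gather*}
For wires $a,b,c$ with decreasing rapidities, define
\begin{gather}
R(a,b,c)=D_q(y_1\,|\,F)\,D_q(y_2\,|\,X)\,D_q(y_3\,|\,\bar X)^{-1}\,P\,D_q(y_4\,|\,F)^{-1},\label{R}\\
y_1=M(a,b;b,c),\quad y_2=\frac{x_{ab}[cb]}{x_{bc}[ab]},\quad
y_3=\frac{w_{ab}[bc]}{w_{bc}[ba]},\quad y_4=M(b,c;a,b).\notag
\end{gather}
Now let $rs=2$. On $V^{\otimes4}$, with weights $(1,r/s,1,r/s)$, put
\begin{align*}
F_1&=p_1+u_1+p_3+u_3-sp_2,&X_1&=F_1-2u_3,&\bar X_1&=2u_1-F_1,\\
F_2&=p_2+u_2+p_4+u_4-rp_3,&X_2&=F_2-2u_4,&\bar X_2&=2u_2-F_2,
\end{align*}
and
\begin{gather*}
P^K|m_1,m_2,m_3,m_4\rangle=|m_1+r(m_2-m_4),m_4,m_3,m_2\rangle,\\
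\Theta_\pm(\alpha,\beta,t\,|\,v_1,v_2)=D_Q(\theta(\alpha,\beta,t)\,|\,v_2)^{\pm1}
D_q(\theta'(\alpha,\beta,t)\,|\,v_1)^{\pm1}D_Q(\theta(\beta,\alpha,t)\,|\,v_2)^{\mp1}.
\end{gather*}
For $1\le a<b\le3$ define
\begin{equation}\label{K}
\begin{split}
K(a,b)={}&D_q\bigl(M(a,b;b,\bar a)\,|\,F_1\bigr)\,D_Q\bigl(M'(a,b)\,|\,F_2\bigr)\\
&\times\Theta_+(x_a,x_b,-w_b\,|\,X_1,X_2)\,\Theta_-(w_a,w_b,x_b\,|\,\bar X_1,\bar X_2)\,P^K\\
&\times D_q\bigl(M(a,\bar b;\bar b,\bar a)\,|\,F_1\bigr)^{-1}D_Q\bigl(M'(b,a)\,|\,F_2\bigr)^{-1}.
\end{split}
\end{equation}
The permutations $P$ and $P^K$ are the parameter-free monomial parts of \cite{IKT} (for $r=2$), reduced modulo $N$.

We let a Coxeter move $\mathbf i\to\mathbf i'$ reverse the order of the labels of the crossings involved. It lifts to the doubled words in four stages:
\begin{enumerate}
\item[(a)] move the negative letters of the subword to the left of its positive letters;
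\item[(b)] apply the move to the positive letters;
\item[(c)] apply the move to the negative letters;
\item[(d)] interleave the letters again.
\end{enumerate}
Apart from trivial moves, stages (a) and (d) each use one mixed move in the cubic case and two in the quartic case. Let $\bar\mu:\mathcal A(B_{\mathbf i'})\to\mathcal A(B_{\mathbf i})$ be the composite finite mutation, started at a Cauchy point. A commutation $13\leftrightarrow31$ changes neither the quiver nor $\phi_{\mathbf i}$.

\begin{prop}\label{prop:ad}
We have $\phi_{\mathbf i}\circ\bar\mu=\Ad(S)\circ\phi_{\mathbf i'}$. Here $S$ acts on the crossings of the move, listed from left to right in $\mathbf i$, and is given as follows:
\begin{enumerate}
\item $S=R(a,b,c)$ for $(i,i+1,i)\to(i+1,i,i+1)$ on the wires $(a,b,c)$;
\item $S=R(a,b,c)$ for $212\to121$ on the wires $(\bar c,\bar b,\bar a)$, in types $B_3,C_3$;
\item $S=K(a,b)$ for $2323\to3232$ on the wires $(a,b)$, in types $B_3,C_3$.
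\end{enumerate}
\end{prop}

\begin{proof}
Number the crossings of the move $1,2,3$ or $1,2,3,4$. In \eqref{fmut} choose the sign $+$ in stage (a) and $-$ in stage (d). In stage (b) choose $+$ in the cubic case and $(+,+,-)$ in the quartic case. In stage (c) choose the opposite signs to (b).

\emph{Monomial part.} By \eqref{basis}, a mixed move negates the vector of the middle face and adds that vector to its two neighbours. In other words, the two letters keep their decorations.

Let the letters of a positive cubic move be decorated by $v_1,v_2,v_3$. The move negates the inner vector $v_3-v_1$, and adds it to the left outer face of level $i$ and the right outer face of level $j$. For a positive quartic move, \eqref{rows} shows that the face vectors $(z_1,\dots,z_6)$ become
\[
(z_1,\ z_2,\ z_3,\ z_4+z_5,\ -z_5-sz_2,\ z_6+z_5+sz_2).
\]
So the new letters, indexed by their labels, are decorated by
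\begin{equation}\label{deco}
\begin{split}
(v_1',v_2',v_3')&=(v_1+v_2-v_3,\ v_3,\ v_2),\\
(v_1',v_2',v_3',v_4')&=(v_1+s(v_2-v_4),\ v_4,\ v_3,\ v_2).
\end{split}
\end{equation}
The same rule holds for negative letters, since both $b_{ik}$ and $\ve$ are reversed.

On the other hand, $\Ad(P)$ and $\Ad(P^K)$ act by $e^v\mapsto e^{\pi v}$, where respectively
\begin{equation}\label{pi}
\begin{aligned}
&p_2\mapsto p_1+p_3,&&p_3\mapsto p_2-p_1,&&u_1\mapsto u_1+u_2-u_3,&&u_2\leftrightarrow u_3;\\
&p_2\mapsto p_4+rp_1,&&p_4\mapsto p_2-rp_1,&&u_1\mapsto u_1+s(u_2-u_4),&&u_2\leftrightarrow u_4,
\end{aligned}
\end{equation}
and the other basis vectors are fixed. The crossings to the left of the move add to $\xi_k$ a term that depends only on the level. This is compatible with \eqref{deco}, so we omit it. In the quartic case the decorations of $\mathbf i$ and $\mathbf i'$ are
\begin{align*}
\xi_1&=p_1-u_1,&\xi_1'&=p_1-u_1+2p_3-s(p_2+p_4),\\
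\xi_2&=p_2-u_2-rp_1,&\xi_2'&=p_2-u_2+2p_4-rp_3,\\
\xi_3&=p_3-u_3+2p_1-sp_2,&\xi_3'&=p_3-u_3-sp_4,\\
\xi_4&=p_4-u_4+2p_2-r(p_1+p_3),&\xi_4'&=p_4-u_4.
\end{align*}
In the cubic case $\xi_1,\xi_2,\xi_3$ are given by the left column with $r=s=1$, and the $\xi'_k$ are obtained by exchanging the labels $1$ and $3$.

Substitution shows that $(\pi\xi_k')$ is obtained from $(\xi_k)$ by \eqref{deco}. The same is true for $(\pi u_k)$, and hence for $(\pi\eta'_k)$. Also, $\pi$ carries the sum $\sum_la_{i_lj}p_l$ over the new subword to the same sum over the old one, for every $j$. This takes care of the letters to the right of the move and of the right ends. Thus $\phi_{\mathbf i}$ composed with all the monomial parts equals $\Ad(P)\phi_{\mathbf i'}$, respectively $\Ad(P^K)\phi_{\mathbf i'}$.

\emph{Dilogarithm part.} A mutation with sign $\ve$, at a face with current coordinate $y$ and current vector $v$, contributes the factor $D(y^\ve\,|\,\ve v)^\ve$. The factors are multiplied from left to right. In the cubic case the vectors $\ve v$ are
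\[
\eta_3-\xi_1=F,\qquad\xi_3-\xi_1=X,\qquad\eta_1-\eta_3=\bar X,\qquad\pi(\eta_1'-\xi_3')=\pi F.
\]
In the quartic case the four stages give
\[
F_1,F_2;\qquad X_2,X_1,X_2;\qquad\bar X_2,\bar X_1,\bar X_2;\qquad\pi F_1,\pi F_2.
\]
Moving the factors of stage (d) to the right of $P$ or $P^K$ removes $\pi$.

It remains to read the parameters from Proposition \ref{prop:cauchy}. In case (1), the crossings $1$ and $3$ exchange $(a,b)$ and $(b,c)$ in both words. We have $t=w_b$ in stage (b) and $t=x_b$ in stage (c). This gives \eqref{R}.

In case (2), the crossings $1$ and $3$ exchange $(\bar b,\bar a)$ and $(\bar c,\bar b)$. Since $M(\bar b,\bar a;\bar d,\bar c)=M(a,b;c,d)$, the parameters $y_1,y_4$ are unchanged. Stage (b) is the inverse of the move in Proposition \ref{prop:cauchy}(2), with $t=-w_b$. Its parameter is therefore
\[
\frac{x_{\bar b\bar a}(1-x_{\bar c}w_b)}{x_{\bar c\bar b}(1-x_{\bar a}w_b)}=y_2 .
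\]
Stage (c) gives $y_3$ in the same way.

In case (3), the crossings $1,2,3,4$ involve $(a,b),(a,\bar a),(b,\bar a),(b,\bar b)$ in $\mathbf i$, and they involve $(\bar b,\bar a),(a,\bar a),(a,\bar b),(b,\bar b)$ in $\mathbf i'$. We have $t=-w_b$ in stage (b) and $t=x_b$ in stage (c). This gives \eqref{K}.
\end{proof}

\section{Tetrahedron equation}

The following lemma applies to all three types.

\begin{lem}\label{lem:path}
Take two sequences of commutations and moves as in Proposition \ref{prop:ad}, between the same two labelled reduced words. Let $U$ and $U'$ be the products of their matrices, with the first move on the left. Suppose that $U$ and $U'$ have the same factors, and that both tend to permutation matrices along some path in the domain of rapidities. Then $U=U'$.
\end{lem}

\begin{proof}
Lift the two sequences to doubled words and start from one Cauchy point. By (F3) and Proposition \ref{prop:per}, the composite finite mutations agree. By Proposition \ref{prop:cauchy} the point reached after each move is a Cauchy point, so Proposition \ref{prop:ad} applies at every step. With Lemma \ref{lem:phi} this gives $\Ad(U)=\Ad(U')$ on $\mathrm{End}(V^{\otimes L})$. Hence $U=cU'$ for a scalar $c$.

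Since $\det U=\det U'$, we have $c^{N^L}=1$. The scalar $c$ is continuous on the convex domain \eqref{domA} or \eqref{domC}, so it is constant. In the limit, one permutation matrix equals $c$ times another. Therefore $c=1$.
\end{proof}

We shall use the path
\begin{equation}\label{path}
x_a=w_a=\epsilon\,t_a,\qquad(t_1,t_2,t_3,t_4)=(1+\epsilon+\epsilon^2,\ 1+\epsilon,\ 1,\ 0),\qquad\epsilon\to0^+.
\end{equation}

\begin{thm}\label{thm:TE}
For all rapidities \eqref{domA}, the matrices \eqref{R} satisfy
\begin{multline*}
R(2,3,4)_{456}\,R(1,3,4)_{236}\,R(1,2,4)_{135}\,R(1,2,3)_{124}\\
=R(1,2,3)_{124}\,R(1,2,4)_{135}\,R(1,3,4)_{236}\,R(2,3,4)_{456}.
\end{multline*}
\end{thm}

\begin{proof}
Label the crossings of $123121$ by $1,\dots,6$. They exchange the pairs of wires $12$, $13$, $14$, $23$, $24$, $34$. Up to commutations, the two sequences of moves act on the labels as follows:
\begin{gather*}
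123\ul{456}\to1\ul{236}54\to6\ul{135}24\to653\ul{124}\to654321,\\
\ul{124}356\to42\ul{135}6\to45\ul{236}1\to\ul{456}321\to654321.
\end{gather*}
Every move falls under Proposition \ref{prop:ad}(1), and the two products are the two sides of the equation. Along \eqref{path}, the parameters $y_1,\dots,y_4$ of each factor tend to $0$. By \eqref{Dprop} each factor tends to $P$, and Lemma \ref{lem:path} applies.
\end{proof}

\section{3D reflection equation}

The tensor factors $3,6,9$ of $V^{\otimes9}$ now have weight $r/s$, and the others have weight $1$.

\begin{thm}\label{thm:RE}
Let $N\ge3$ be odd, let $q$ be a primitive $N$th root of unity, and let $(r,s)=(2,1)$ or $(1,2)$. For all rapidities \eqref{domC}, the matrices \eqref{R} and \eqref{K} satisfy
\begin{align*}
&R(2,3,\bar1)_{457}\,K(2,3)_{4689}\,K(1,3)_{2379}\,R(1,3,\bar2)_{258}\\
&\hspace{35mm}\times R(1,2,\bar3)_{178}\,K(1,2)_{1356}\,R(1,2,3)_{124}\\
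&=R(1,2,3)_{124}\,K(1,2)_{1356}\,R(1,2,\bar3)_{178}\,R(1,3,\bar2)_{258}\\
&\hspace{35mm}\times K(1,3)_{2379}\,K(2,3)_{4689}\,R(2,3,\bar1)_{457}
\end{align*}
in $\mathrm{End}\bigl((\C^N)^{\otimes9}\bigr)$.
\end{thm}

\begin{proof}
Label the crossings of $123123123$ by $1,\dots,9$. We use the two sequences of moves to $321321321$ from \cite[\S5]{IKT}. Up to commutations they act on the labels by
\begin{align*}
&123\ul{457}689\to12375\ul{4689}\to1\ul{2379}5864\to1973\ul{258}64\\
&\qquad\to9\ul{178}35624\to987\ul{1356}24\to987653\ul{124}\to987654321,\\[1mm]
&\ul{124}356789\to42\ul{1356}789\to42653\ul{178}9\to46\ul{258}3791\\
&\qquad\to4685\ul{2379}1\to\ul{4689}57321\to986\ul{457}321\to987654321.
\end{align*}
Each label keeps its pair of wires, up to the mirror symmetry $(a,b)\sim(\bar b,\bar a)$. For the labels $1,\dots,9$ these pairs are
\[
(1,2),\ (1,3),\ (1,\bar1),\ (2,3),\ (1,\bar2),\ (2,\bar2),\ (1,\bar3),\ (2,\bar3),\ (3,\bar3).
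\]
By Proposition \ref{prop:ad}(1) and (2), a cubic move in either direction gives $R(a,b,c)$, where its first and last crossings are $(a,b)$ and $(b,c)$ up to this symmetry. A quartic move with reflections $(a,\bar a)$ and $(b,\bar b)$ gives $K(a,b)$. So the two products are the two sides of the equation.

Consider the path \eqref{path} for $a=1,2,3$. All the parameters $M$ and $M'$ tend to $0$. So do $y_2$ and $y_3$ for the four triples that occur. Hence each $R$ tends to $P$. In each $\Theta_\pm$ the parameter $\theta'$ tends to $0$, while both parameters $\theta$ tend to $1$. The two outer factors therefore cancel in the limit, and each $K$ tends to $P^K$. Lemma \ref{lem:path} completes the proof.
\end{proof}

\begin{cor}\label{cor:FG}
The matrices $R^0$ and $K^0$ of \eqref{R0} and \eqref{K0} satisfy the equations of Theorems \ref{thm:TE} and \ref{thm:RE}.
\end{cor}

\begin{proof}
Keep $x$ fixed and let only $w$ follow \eqref{path}. Then $M,M',y_3\to0$ and $\Theta_-\to1$. The remaining factors tend to \eqref{R0} and \eqref{K0}.
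\end{proof}

\section{Matrix elements and spectral parameters}

\subsection{Matrix elements of $R$}
For $\zeta^N=1$ define $E(y;\zeta)$ by
\[
E(y;1)=1,\qquad E(y;q^2\zeta)=\bigl((1+y)^{1/N}-y^{1/N}\zeta\bigr)E(y;\zeta).
\]

\begin{prop}
Up to a factor independent of $m,m'\in\Z_N^3$, the element $\langle m|R(a,b,c)|m'\rangle$ equals
\begin{equation}\label{elem}
\delta^{m_1+m_2}_{m_1'+m_2'}\,\delta^{m_2+m_3}_{m_2'+m_3'}\sum_{n\in\Z_N}q^{2n(m_3-m_2')}
\frac{D_q(y_2;q^{m_1-m_3+2n})\,E(y_4;q^{m_1'+m_3'-2n})}{D_q(y_3;q^{m_1-m_3-2n})\,E(y_1;q^{m_1+m_3+2n+2})}.
\end{equation}
\end{prop}

\begin{proof}
Every factor of \eqref{R} preserves $m_1+m_2$ and $m_2+m_3$. Fix these two sums, and put $p=p_1-p_2+p_3$ and $u=u_1+u_3$. The vectors $|n)=\sum_{m_2}q^{-2nm_2}|m\rangle$ diagonalize $e^p$, $e^X$ and $e^{\bar X}$, with eigenvalues $q^{2n}$ and $q^{m_1-m_3\pm2n}$. The dual vectors satisfy $(n|P=q^{2n(m_2+m_3)}(-n|$. Moreover
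\[
e^{kF}=q^{k^2}e^{ku}e^{kp}=q^{-k^2}e^{kp}e^{ku}.
\]
Write $D_q(y;\zeta)^{\pm1}=\sum_{k\in\Z_N}c_k^\pm\zeta^k$ and $H_\pm(\zeta)=\sum_kc_k^\pm q^{\pm k^2}\zeta^k$. Then
\begin{align*}
\langle m|D_q(y\,|\,F)|n)&=q^{-2nm_2}H_+(q^{m_1+m_3+2n}),\\
(-n|D_q(y\,|\,F)^{-1}|m'\rangle&=N^{-1}q^{-2nm_2'}H_-(q^{m_1'+m_3'-2n}).
\end{align*}
Put $\alpha=(1+y)^{1/N}$ and $\beta=y^{1/N}$. Comparing coefficients in \eqref{D} gives
\[
(\alpha-q^2\beta\zeta)H_+(q^2\zeta)=H_+(\zeta),\qquad H_-(q^2\zeta)=(\alpha-\beta\zeta)H_-(\zeta).
\]
So $H_+(\zeta)$ is proportional to $1/E(y;q^2\zeta)$, and $H_-(\zeta)$ to $E(y;\zeta)$. Inserting $\sum_n|n)(n|$ to the left of $P$ gives \eqref{elem}.
\end{proof}

\begin{remark}\label{rem:BB}
The parameters obey the relation $y_2/y_3=y_1(1+y_4)/\bigl(y_4(1+y_1)\bigr)$. Thus \eqref{elem} is a cyclic hypergeometric sum of four factors with one constraint, which is the shape of the Bazhanov--Baxter weight \cite{BB92,BMS10}. We expect the two to agree up to gauge, so that $K$ would be a boundary weight for that model. We have not matched the conventions, and nothing above depends on this.
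\end{remark}

\subsection{Dependence on the rapidities}
For an invertible matrix $S$ put $\chi(S)=\mathrm{Tr}(S)\,\mathrm{Tr}(S^{-1})=\mathrm{Tr}\,\Ad(S)$. This number is unchanged by conjugation and rescaling, and it is an integer for a permutation matrix.

\begin{prop}\label{prop:ess}
On each of the families $R$, $K$, $R^0$ and $K^0$, the function $\chi$ is not constant. Hence no conjugation and rescaling, even depending on the rapidities, makes any of these families constant. A generic member is not conjugate to a multiple of a permutation matrix.
\end{prop}

\begin{proof}
Since $R^0$ and $K^0$ are limits of $R$ and $K$, it suffices to treat these two. As $x_a/x_b\to1$ we have $K^0\to P^K$, and $\chi(P^K)=N^6$.

As $x_a/x_b\to\infty$ we have $K^0\to S=\gamma_Q(e^{X_2})\gamma_q(e^{X_1})P^K$. By \eqref{gauss}, $\Ad(S)$ permutes the basis $\{e^v\}$. It acts on $v$ by $\pi$, followed by the transvections along $X_1$ and $X_2$. So $\chi(S)$ is the number of fixed vectors in $\Lambda/N\Lambda=\Z_N^8$.

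By \eqref{pi}, the image of $\pi-1$ is spanned by $u_2-u_4$ and $rp_1-p_2+p_4$. Together with $X_1$ and $X_2$, these vectors span a free direct summand of rank $4$, as the coordinates $u_1,p_3,u_2,p_4$ show. Hence $v$ is fixed exactly when $\pi v=v$ and $\langle v,X_1\rangle=\langle v,X_2\rangle=0$. This means that $v$ is orthogonal to the summand, so $\chi(S)=N^4$.

For $R^0$ the same argument gives the limits $N^4$ and $N^3$. The last assertion follows because $\chi$ is real analytic in the rapidities.
\end{proof}

\section{Generic $q$}

In this section $q=e^\hbar$ is not a root of unity, and $m$ ranges over $\Z$ in \eqref{rep}. Let $\Psi_q(z)=\sum_{n\ge0}(-qz)^n/(q^2;q^2)_n$. Attach a number $\lambda_k\in\C$ to each crossing, write $\lambda_{kl}=\lambda_k-\lambda_l$, and put
\[
\mathcal P=P\,e^{\lambda_{23}(u_3-u_1)/\hbar},\qquad
\mathcal P^K=P^K\,e^{s\lambda_{24}\left(u_3-u_1+(u_4-u_2)/r\right)/\hbar}.
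\]
Abbreviate $\Psi^\pm_1(v)=\Psi_q(e^{v\pm\lambda_{13}})$ and $\Psi^\pm_2(v)=\Psi_Q(e^{v\pm\lambda_{24}})$. Define
\begin{align*}
\mathcal R={}&\Psi^+_1(F)\,\Psi^+_1(X)\,\Psi^-_1(\bar X)^{-1}\,\mathcal P\,\Psi^-_1(F)^{-1},\\
\mathcal K={}&\Psi^+_1(F_1)\Psi^+_2(F_2)\cdot\Psi^+_2(X_2)\Psi^+_1(X_1)\Psi^+_2(X_2)^{-1}\\
&\times\Psi^-_2(\bar X_2)^{-1}\Psi^-_1(\bar X_1)^{-1}\Psi^-_2(\bar X_2)\cdot\mathcal P^K\,\Psi^-_1(F_1)^{-1}\Psi^-_2(F_2)^{-1},\\
\mathcal R^0={}&\Psi^+_1(X)\,\mathcal P,\qquad
\mathcal K^0=\Psi^+_2(X_2)\Psi^+_1(X_1)\Psi^+_2(X_2)^{-1}\,\mathcal P^K.
\end{align*}
As in \cite{IKT}, an equation between products of these operators is read after all the factors $\mathcal P,\mathcal P^K$ have been moved to the right. It asserts that the monomial parts agree, and that the products of dilogarithms agree in a completion of the $q$-Weyl algebra.

\begin{thm}\label{thm:gen}
For $(r,s)=(2,1)$ and $(r,s)=(1,2)$, both $(\mathcal R,\mathcal K)$ and $(\mathcal R^0,\mathcal K^0)$ satisfy \eqref{TE} and \eqref{RE}.
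\end{thm}

In type $C$, the pair $(\mathcal R^0,\mathcal K^0)$ is the solution of \cite{IKT}, and $(\mathcal R,\mathcal K)$ is of the kind found, with more parameters, in \cite{InK25}. The new case is type $B$.

\begin{proof}
Use the decorations $\xi_k-\lambda_k$ and $\eta_k-\lambda_k$. The diagonal factor of $\mathcal P$ shifts $(p_1,p_3)$ by $\lambda_{23}(1,-1)$. That of $\mathcal P^K$ shifts $(p_1,p_2,p_3,p_4)$ by $\lambda_{24}(s,1,-s,-1)$. Substitution in the list of the $\xi_k'$ shows that $\Ad(\mathcal P)$ and $\Ad(\mathcal P^K)$ again realize \eqref{deco}, and the shifts cancel in the sums $\sum_la_{i_lj}p_l$. Thus the computation in Proposition \ref{prop:ad} applies, with \eqref{fmut} replaced by the decomposition $\mu_k^*=\Ad(\Psi_{q_k}(Y_k^\ve)^\ve)\,t_{k,\ve}$ \cite[Lemma 2.1]{IKT}. It produces $\mathcal R$ and $\mathcal K$.

\emph{A common completion.} Write the two sides of either equation as $\Phi\,\Omega$ and $\Phi'\Omega'$, with $\Omega,\Omega'$ monomial. Each exponent in $\Phi,\Phi'$ is a difference of two decorations transported by \eqref{deco}. The initial vectors $\xi_k,\eta_k$ form a basis of $\Lambda\otimes\mathbb R$. Define a linear form $\nu$ by $\nu(\xi_k)=c_k$ and $\nu(\eta_k)=C-c_k$, where
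\[
(c_k)=(0,1,2,1,2,2)\ \text{ for \eqref{TE}},\qquad
(c_k)=(0,1,0,1,2,\epsilon,2,2,2\epsilon)\ \text{ for \eqref{RE}},
\]
with $\epsilon>0$ small and $C$ large. The numbers $c_k$ evolve by \eqref{deco}. Since the coefficients in \eqref{deco} sum to $1$, the transported negative letters have the values $C-c_k$.

For \eqref{TE} the $c_k$ never change, and for \eqref{RE} they change by $O(\epsilon)$. Hence $c_k>c_i$ at every factor $\mathcal R_{ijk}$ or $\mathcal K_{ijkl}$. The three factors $\mathcal K$ transform $(c_3,c_6,c_9)/\epsilon$ by
\[
012\to102\to201\to210\qquad\text{or}\qquad012\to021\to120\to210.
\]
So $c_l>c_j$ at every $\mathcal K_{ijkl}$. Therefore $\nu$ is positive on all exponents of types $X$ and $\bar X$. It is positive on those of type $F$ because $C$ is large. Thus $\Phi$ and $\Phi'$ lie in the completion with respect to $\nu$, and both have leading term $1$.

\emph{The equations for $(\mathcal R,\mathcal K)$.} By (F3), (F1) and the specialization argument of Proposition \ref{prop:per}, the two composite quantum mutations agree. Expand them as series in the quantum torus, in increasing order of $\nu$, and apply $Y_f\mapsto e^{v_f}$. This gives $\Ad(\Phi\,\Omega)e^v=\Ad(\Phi'\Omega')e^v$ for all $v$ in a sublattice of finite index in $\Lambda$.

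Comparing leading terms gives $\Ad(\Omega)e^v=\Ad(\Omega')e^v$ on that sublattice. On all of $\Lambda$ the two sides can then differ only by roots of unity. These depend continuously on $\lambda$ and equal $1$ at $\lambda=0$, so $\Ad(\Omega)=\Ad(\Omega')$. Both operators fix the cyclic vector $|0,\dots,0\rangle$, and hence $\Omega=\Omega'$. Now $\Phi^{-1}\Phi'$ commutes with $e^v$ for $v$ in a sublattice of finite index. As $q$ is not a root of unity, $\Phi^{-1}\Phi'$ is a scalar, and this scalar is $1$.

\emph{The equations for $(\mathcal R^0,\mathcal K^0)$.} Grade $\Lambda$ by $\deg\xi_k=0$ and $\deg\eta_k=C-c_k$. The exponents of type $X$ have degree zero, while those of types $F$ and $\bar X$ have positive degree. The degree zero part of $\Phi=\Phi'$ is therefore the required identity.
\end{proof}

\end{document}
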